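\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\ut}{u^{\mathsf t}}

\title{Solutions of Lower Simplex Equations from Polygon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every solution of the $n$-gon equation gives a solution of the $(n-3)$-simplex equation, with no dual solution and no compatibility condition. For $n\ge6$ it suffices to add one vector to the underlying space. This answers a question of Mihalache and Mochida. More generally, the $n$-gon equation is an affine reduction of the $m$-simplex equation for all $m\ge\lfloor(n-1)/2\rfloor$, and this bound is optimal. We also determine which partial traces of the $(n-1)$-simplex solution attached to a mixed pair solve simplex equations, and we extend Kashaev's factorized $R$-matrix to every $n$.
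\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation and the pentagon equation,
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad T_{12}T_{13}T_{23}=T_{23}T_{12},
\]
each belong to an infinite family. The first is the case $m=2$ of the $m$-simplex equation~\cite{BS}, whose case $m=3$ is the tetrahedron equation. The second is the case $n=5$ of the $n$-gon equation~\cite{DM}, which expresses a Pachner move in dimension $n-2$.

Kashaev and Sergeev~\cite{KS} obtained solutions of the 3- and 4-simplex equations from compatible solutions of the pentagon equation and its dual. Dimakis and M\"uller-Hoissen~\cite{DM} extended the second construction to all $n$; see also~\cite{DK}. The strongest general result we know is due to Mihalache and Mochida~\cite[Theorems~6.7 and~6.8]{MM}. It states that a solution $T$ of the $n$-gon equation and a solution $S$ of its dual give solutions $R^{(n-1)}$ and $R^{(n-2)}$ of the $(n-1)$- and $(n-2)$-simplex equations, provided that they satisfy a \emph{mixed relation}. A partial trace goes one step further if $R^{(n-2)}$ is invertible and the space is finite-dimensional~\cite[Proposition~6.3]{MM}.

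For $n=5$, Hopf algebras give two known ways of reaching the Yang--Baxter equation: the composite $S\circ T$, and Kashaev's product of four pentagon operators~\cite{K95}. Mihalache and Mochida ask whether solutions of the $(n-3)$-simplex equation can be constructed for general $n$~\cite[Section~1 and Remark~6.12]{MM}.

In this paper, we first answer this question with no hypothesis beyond the $n$-gon equation. For $n\ge6$ and a linear map $T$ over any vector space $V$, we write down an operator over $V\oplus\Bbbk$ that solves the $(n-3)$-simplex equation if and only if $T$ solves the $n$-gon equation (Theorem~\ref{thm:vac}). We then find how far one can descend. Over a larger space, an operator with this property, depending affinely on $T$, exists for the $m$-simplex equation whenever $n\ge5$ and
\[
m\ge\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor,
\]
and in general for no smaller $m$ (Theorem~\ref{thm:range}). The reason is that the $(2m+2)$-gon equation is a family of non-constant $m$-simplex equations, while the $(2m+1)$-gon equation is a non-constant $m$-simplex equation with one factor missing (Theorem~\ref{thm:fold}).

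These constant solutions are not invertible, and they use direct sums. The second half of the paper treats constructions that use only tensor products and contractions, and it generalizes both of the formulas known for $n=5$. Under the hypothesis of~\cite{MM}, in finite dimension, we determine exactly which partial traces of $R^{(n-1)}$ always solve a constant simplex equation (Theorem~\ref{thm:trace}). For odd $n$, one of them solves the $(n-3)$-simplex equation over $V$ itself, with no invertibility assumption. For even $n$, none does, but non-constant solutions over $V$ exist for every $n$. Finally, we extend Kashaev's formula to all $n$, assuming a system of relations that extends his eight pentagon relations (Theorem~\ref{thm:box}).

Several ideas have precedents. Lebed~\cite{L} encodes associativity, the dual 4-gon equation, by a non-invertible Yang--Baxter operator. The placement of maps in the proof of Theorem~\ref{thm:vac} is modeled on the Kapranov--Voevodsky map from higher Bruhat orders to higher Stasheff--Tamari orders~\cite{KV}. The case $n=6$ of Theorem~\ref{thm:fold} is due to Kashaev~\cite{K15}, and the index pattern on the left-hand side of the odd case appears in~\cite{DK,MM}. The arrangement of $2^{n-3}$ simplices in Theorem~\ref{thm:box} follows that of a chain map of Inoue and Kabaya~\cite{IK}.

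Section~\ref{sec:eq} fixes notation. Section~\ref{sec:vac} treats the $(n-3)$-simplex equation and Section~\ref{sec:range} the optimal range. Section~\ref{sec:trace} deals with partial traces and Section~\ref{sec:box} with Kashaev's formula.

All vector spaces are over an arbitrary field $\Bbbk$, and $n\ge5$. In Sections~\ref{sec:vac} and~\ref{sec:range} the space $V$ may be infinite-dimensional. Reversing all arrows there gives the corresponding constructions for dual polygon equations.

\section{Polygon and simplex equations}\label{sec:eq}

We use the labeled form of the equations given in~\cite[Appendices~A and~B]{MM}. Put $[n]=\{0,\dots,n-1\}$, and let $E$ and $O$ be its subsets of even and odd elements. Put $\delta_a(p)=p$ for $p<a$ and $\delta_a(p)=p+1$ for $p\ge a$.

\subsection{The equations}

Let $T\colon V^{\otimes\lfloor(n-1)/2\rfloor}\to V^{\otimes\lfloor n/2\rfloor}$ be a linear map. We call its inputs \emph{legs} $1,3,5,\dots$ and its outputs \emph{legs} $0,2,4,\dots$, so the legs are $0,\dots,n-2$. For $a\in[n]$, let $T_a$ be a copy of $T$ whose leg $p$ is labeled $\{a,\delta_a(p)\}$. For $a<b$, the label $\{a,b\}$ is thus on leg $b-1$ of $T_a$ and on leg $a$ of $T_b$.

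\begin{Definition}
The \emph{$n$-gon equation} is
\begin{equation}\label{eq:gon}
T_0T_2T_4\cdots=\cdots T_5T_3T_1,
\end{equation}
where on each side legs with equal labels are joined. The inputs of both sides are the labels $\{a<b\}$ with $a$ odd and $b$ even. The outputs are those with $a$ even and $b$ odd. The \emph{dual $n$-gon equation} is $\cdots S_4S_2S_0=S_1S_3S_5\cdots$, for a map $S$ whose even legs are inputs and whose odd legs are outputs.
\end{Definition}

Now take a copy of a vector space $W$, called a \emph{wire}, for each pair $\{a,b\}\subset\{0,\dots,m\}$. The tensor factors on which $F\in\End(W^{\otimes m})$ acts are its \emph{slots} $0,\dots,m-1$. We write $F_{[a]}$ for $F$ acting with slot $s$ on the wire $\{a,\delta_a(s)\}$, and we say that $F$ is at \emph{position} $a$.

\begin{Definition}
The \emph{non-constant $m$-simplex equation} for $R^0,\dots,R^m\in\End(W^{\otimes m})$ is
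\begin{equation}\label{eq:simp}
R^0_{[0]}R^1_{[1]}\cdots R^m_{[m]}=R^m_{[m]}\cdots R^1_{[1]}R^0_{[0]}.
\end{equation}
The \emph{(constant) $m$-simplex equation} is the case $R^0=\dots=R^m$.
\end{Definition}

For $a<b$, the wire $\{a,b\}$ meets only slot $a$ of position $b$ and slot $b-1$ of position $a$. It meets them in this order on the left-hand side and in the opposite order on the right-hand side. It is therefore cut into an \emph{input}, an \emph{inner} and an \emph{output segment}.

\subsection{Coefficients and the mixed relation}\label{sec:coef}

Suppose that $V$ is finite-dimensional, and fix a basis. We regard $T$ and $S$ as functions of $n-1$ basis indices, one for each leg. For an array of variables $u=(u_{ab})_{a\ne b}$ with transpose $\ut$, and for $A\subset[n]$, put
\[
u_{a\bullet}=(u_{a,\delta_a(0)},\dots,u_{a,\delta_a(n-2)}),\qquad T_A(u)=\prod_{a\in A}T(u_{a\bullet}),\qquad S_A(u)=\prod_{a\in A}S(u_{a\bullet}).
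\]
The symbol $\doteq$ denotes equality after each side has been summed over the variables that occur twice in it. Let $x$ and $y$ be symmetric arrays, and let $u_{ab}=u_{ba}$ exactly when $a$ and $b$ have opposite parity. The $n$-gon equation, its dual and the \emph{mixed relation} are
\begin{equation}\label{eq:three}
T_E(x)\doteq T_O(x),\qquad S_O(y)\doteq S_E(y),\qquad S_E(u)T_O(u)\doteq T_E(\ut)S_O(\ut).
\end{equation}
In operator form, the last one reads $S_0T_1S_2\cdots=\cdots T_2S_1T_0$. We call $(T,S)$ a \emph{mixed pair} if all three relations hold.

\subsection{Test maps}

Our negative results come from one construction. A \emph{network} is a finite set of vertices, each a copy of $T$ or $S$, with some outputs joined to inputs. An internal edge has \emph{type} $(p,q)$ if it runs from a leg $p$ to a leg $q$, and it is \emph{descending} if $p>q$.

Given a network $\Gamma$, suppose that $V$ has a basis containing one vector for each edge of $\Gamma$, internal or external. For a vertex $v$, let $e_v$ be the map with a single nonzero coefficient, equal to $1$, taken when each leg carries the edge attached to it at $v$. The \emph{test maps} of $\Gamma$ are $T=\sum e_v$ and $S=\sum e_v$, summed over the $T$-vertices and the $S$-vertices respectively.

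\begin{Lemma}\label{lem:test}
Evaluate networks on the test maps of $\Gamma$.
\begin{enumerate}
\item A network having an internal edge whose type does not occur in $\Gamma$ has value zero.
\item If $\Gamma$ is connected and has an external edge, then its own value is nonzero.
\end{enumerate}
\end{Lemma}

\begin{proof}
The basis vector of an edge occurs as an output only at the tail of that edge, and as an input only at its head. In a nonzero term, an internal edge of type $(p,q)$ therefore carries an internal edge of $\Gamma$ of type $(p,q)$. This proves~(1).

For~(2), let each external edge carry its own basis vector. This forces the summand $e_v$ at each vertex $v$ having an external edge, then at its neighbors, and so on. The resulting coefficient is $1$.
\end{proof}

\section{From $n$-gon to $(n-3)$-simplex}\label{sec:vac}

Let $n\ge6$, $m=n-3$ and $W=V\oplus\Bbbk\Omega$. A tensor factor is \emph{occupied} if it lies in $V$ and \emph{empty} if it lies in $\Bbbk\Omega$. The space $W^{\otimes m}$ is a direct sum indexed by \emph{patterns}, that is, by sets of occupied slots. Consider the patterns
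\[
\In=\{s\text{ even}\}\cup\{m-1\},\qquad \Out=\{0\}\cup\{s\text{ odd}\}\cup\{m-1\}.
\]
Let $\widehat T\in\End(W^{\otimes m})$ map the summand $\In$ to the summand $\Out$ by $T$, and vanish on all other summands. Thus legs $0$ and $1$ of $T$ lie in slot $0$, leg $p$ lies in slot $p-1$ for $2\le p\le m-1$, and legs $m$ and $m+1$ lie in slot $m-1$. Let $P$ be the projection onto the three summands $\varnothing$, $\{0\}$ and $\{m-1\}$.

\begin{Theorem}\label{thm:vac}
The operator $R=\widehat T+P$ solves the $(n-3)$-simplex equation if and only if $T$ solves the $n$-gon equation.
\end{Theorem}

\begin{proof}
Expand the two sides of~\eqref{eq:simp} as $\sum_KL_K$ and $\sum_KM_K$, where $K\subset\{0,\dots,m\}$ is the set of positions at which $\widehat T$ is chosen. In a nonzero term, the segments can be marked occupied or empty in a way compatible with every operator.

Call $0$ and $m-1$ the \emph{end slots}, and call the positions $0<a<m$ \emph{middle}. The map $\widehat T$ has both end slots occupied, before and after it acts. The map $P$ preserves patterns and allows at most one occupied slot, which must be an end slot. Consequently:
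\begin{itemize}
\item[$(*)$] a middle position $a$ lies in $K$ if and only if the inner segments of $\{0,a\}$ and $\{a,m\}$ are both occupied.
\end{itemize}

\emph{Step 1: in a nonzero term, $K$ is $\varnothing$, $\{0\}$ or $\{m\}$, or it contains $\{0,m\}$.}
Let $a\in K$ be middle. The two occupied segments in~$(*)$ meet slot $a-1$ of position $0$ and slot $a$ of position $m$. The first is an end slot only if $a=1$, and the second only if $a=m-1$. As $m\ge3$, one of the positions $0,m$ lies in $K$. Then the wire $\{0,m\}$ is occupied, so the other position has two occupied slots and also lies in $K$.

\emph{Step 2: $L_K=M_K$ for $K=\varnothing,\{0\},\{m\}$.}
The projections $P_{[a]}$ commute, which settles $K=\varnothing$. For $K=\{0\}$, only states with $\{0,m\}$ occupied contribute. On such states, $P_{[1]}\cdots P_{[m]}$ is the projection requiring every wire not containing $0$ to be empty. This projection commutes with $\widehat T_{[0]}$. The case $K=\{m\}$ is the same, with the wires not containing $m$.

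\emph{Step 3: on each side, only one $K\supset\{0,m\}$ contributes.}
Let $a$ be middle. On the left, the inner segment of $\{0,a\}$ is occupied if and only if $a-1\in\In$, that is, $a$ is odd. That of $\{a,m\}$ is occupied if and only if $a\in\Out$, that is, $a$ is odd or $a=m-1$. On the right, the corresponding conditions are $a-1\in\Out$ ($a$ is even or $a=1$) and $a\in\In$ ($a$ is even or $a=m-1$). By~$(*)$, and since $m-1\ne1$, the only possible sets on the left and on the right are
\[
K'=\{0,m\}\cup\{a\text{ odd}\},\qquad K''=\{0,m\}\cup\{a\text{ even}\}.
\]

Let $K$ be the relevant one of these, and let $a\notin K$. We have just seen that at most one end slot of $a$ is occupied. Let $b\in K$ be middle, so that $a$ and $b$ have opposite parity. The inner segment of $\{a,b\}$ is then an output of position $b$ in an even slot, or an input of position $b$ in an odd slot. This slot is not an end slot, so the segment is empty. Hence the operators $P$ require the wires between two positions outside $K$ to be empty, and otherwise act as the identity.

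\emph{Step 4: identification with the $n$-gon equation.}
Define $\pi\colon[n]\to\{0,\dots,m\}$ by
\[
\pi(0)=\pi(1)=0,\qquad \pi(a)=a-1\quad(2\le a\le m),\qquad \pi(m+1)=\pi(m+2)=m.
\]
It maps $E$ onto $K'$ and $O$ onto $K''$, bijectively and preserving order. Regard the copy of $T$ at position $\pi(a)$ as $T_a$, with $a\in E$ on the left and $a\in O$ on the right.

Let $a<b$ with $\pi(a)\ne\pi(b)$. Leg $a$ lies in slot $\pi(a)$, and leg $b-1$ lies in slot $\pi(b)-1$. So the label $\{a,b\}$ lies on the wire $\{\pi(a),\pi(b)\}$, whether it is read in $T_a$ or in $T_b$. The two remaining labels $\{0,1\}$ and $\{m+1,m+2\}$ lie on the wires $\{0,1\}$ and $\{m-1,m\}$, on both sides.

If $a$ and $b$ have the same parity, the two legs labeled $\{a,b\}$ are joined along the inner segment of their wire, as in~\eqref{eq:gon}. This accounts for all inner segments between positions in $K$. Every other leg lies on an input or output segment, or reaches one through an operator $P$. Its wire depends only on its label, and all remaining input and output segments are empty. Therefore
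\[
L_{K'}=\iota\circ(T_0T_2\cdots)\circ\rho,\qquad M_{K''}=\iota\circ(\cdots T_3T_1)\circ\rho,
\]
with the same projection $\rho$ onto a summand and the same inclusion $\iota$ of a summand. By Steps~1--3, the difference of the two sides of~\eqref{eq:simp} is $L_{K'}-M_{K''}$. It vanishes if and only if~\eqref{eq:gon} holds.
\end{proof}

\begin{Example}
For $n=6$ and $T\colon V^{\otimes2}\to V^{\otimes3}$, we have
\[
R(v\otimes\Omega\otimes w)=T(v\otimes w)\qquad(v,w\in V).
\]
The operator $R$ fixes $\Omega\otimes\Omega\otimes\Omega$, $v\otimes\Omega\otimes\Omega$ and $\Omega\otimes\Omega\otimes w$, and it vanishes on $W\otimes V\otimes W$. It solves the tetrahedron equation exactly when $T$ solves the hexagon equation.
\end{Example}

\section{From $n$-gon to $m$-simplex: the optimal range}\label{sec:range}

\subsection{Folding the polygon equation}

We now let $T_{2a}$ and $T_{2a+1}$ share a position for every $a$.

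\begin{Theorem}\label{thm:fold}\leavevmode
\begin{enumerate}
\item Let $n=2m+2$. For $0\le a\le m$ and $\lambda\in V^*$, let $X^a(\lambda)\in\End(V^{\otimes m})$ be $T$ followed by $\lambda$ on leg $2a$. Then $T$ solves the $n$-gon equation if and only if $X^0(\lambda_0),\dots,X^m(\lambda_m)$ solve the non-constant $m$-simplex equation for all $\lambda_0,\dots,\lambda_m$. It suffices to take the coordinate functionals of a basis.
\item Let $n=2m+1$. For $0\le a<m$, let $X^a\in\End(V^{\otimes m})$ be $T$ followed by the permutation that moves leg $2a$ to the last place and keeps the order of the other outputs. Then $T$ solves the $n$-gon equation if and only if
\[
X^0_{[0]}\cdots X^{m-1}_{[m-1]}\,T_{[m]}=X^{m-1}_{[m-1]}\cdots X^0_{[0]}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Regard the copy of $T$ at position $a$ as $T_{2a}$ on the left and as $T_{2a+1}$ on the right. In either case its leg $2a$ has the label $\{2a,2a+1\}$.

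Slot $s$ of $X^a$ has input leg $2s+1$. Its output leg is $2s$ if $s<a$ and $2s+2$ if $s\ge a$, except that in case~(2) the last output is leg $2a$. For $a<b$ with $2b+1\in[n]$, the segments of the wire $\{a,b\}$ therefore carry the labels
\begin{align*}
\text{left:}&\quad\{2a+1,2b\}\to\{2a,2b\}\to\{2a,2b+1\},\\
\text{right:}&\quad\{2a+1,2b\}\to\{2a+1,2b+1\}\to\{2a,2b+1\}.
\end{align*}
In case~(2), the remaining wires $\{a,m\}$ carry
\[
\text{left: }\{2a+1,2m\}\to\{2a,2m\}\to\{2a,2a+1\},\qquad
\text{right: }\{2a+1,2m\}\to\{2a,2a+1\}.
\]

The inner labels are the pairs in $E$ on the left and the pairs in $O$ on the right, each occurring once. The input and output labels agree on the two sides. So in case~(2) the stated equation is~\eqref{eq:gon}, with the outputs listed in a particular order. In case~(1) it is~\eqref{eq:gon} followed by $\lambda_a$ on the output $\{2a,2a+1\}$, for each $a$. Since coordinate functionals separate tensors, the result follows.
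\end{proof}

\begin{Example}
Let $G$ be a finite abelian group and $V=\Bbbk[G]$. The map
\[
T(g_1,\dots,g_m)=(g_1,\,g_1g_2,\,\dots,\,g_{m-1}g_m,\,g_m)
\]
solves the $(2m+2)$-gon equation~\cite[Example~5.2]{MM}; see~\cite{MM2} for this explicit form. Any $m$ of its outputs determine the input. Taking characters of $G$ for the $\lambda_a$ gives invertible solutions of the non-constant $m$-simplex equation for every $m\ge2$.
\end{Example}

\subsection{Constant solutions}

The passage to a constant solution is formal: we color the wires so that each operator can read off its position.

\begin{Lemma}\label{lem:color}
Let $m\ge2$. For each $\lambda$ in a set $\Lambda$, let $X^{0,\lambda},\dots,X^{m-1,\lambda},Y^\lambda,Z^\lambda\in\End(V^{\otimes m})$. There is an operator $R$ over a direct sum $W$ of copies of $V$, linear in these data, that solves the $m$-simplex equation if and only if
\begin{equation}\label{eq:twist}
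X^{0,\lambda}_{[0]}\cdots X^{m-1,\lambda}_{[m-1]}\,Y^\lambda_{[m]}=Z^\lambda_{[m]}\,X^{m-1,\lambda}_{[m-1]}\cdots X^{0,\lambda}_{[0]}\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
\end{Lemma}

\begin{proof}
Let $W$ contain one copy of $V$ for each \emph{color} $(\lambda,e)$ and each \emph{flag} in $\{0,1\}$, where $e$ is a two-element subset of $\{0,\dots,m\}$. A summand of $W^{\otimes m}$ has \emph{kind} $(\lambda,a)$ if slot $s$ has color $(\lambda,\{a,\delta_a(s)\})$ for every $s$. We let $R$ preserve colors and act as follows.
\begin{itemize}
\item On kind $(\lambda,a)$ with $a<m$ and all flags $0$, it applies $X^{a,\lambda}$ and changes the last flag to~$1$.
\item On kind $(\lambda,m)$, it applies $Y^\lambda$ if all flags are $0$ and $Z^\lambda$ if all flags are $1$. The flags are kept.
\item On every other summand it is zero.
\end{itemize}

Consider a coloring of the wires on which one side of~\eqref{eq:simp} is nonzero. All wires have the same $\lambda$, and each position $i$ has some kind $(\lambda,\tau_i)$. For $i<j$, the color of the wire $\{i,j\}$ gives
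\[
\{\tau_j,\delta_{\tau_j}(i)\}=\{\tau_i,\delta_{\tau_i}(j-1)\}.
\]
If $\tau_i<\tau_j$, this forces $\tau_i=i$ and $\tau_j=j$. If $\tau_i=\tau_j$, it forces $j=i+1$. If $\tau_i>\tau_j$, it forces $\tau_i=i+1$ and $\tau_j=j-1$, so again $j=i+1$. Taking $(i,j)=(0,m)$ gives $\tau_0=0$ and $\tau_m=m$. Any other $i$ satisfies $\tau_0<\tau_i$ or $\tau_i<\tau_m$, so $\tau_i=i$.

On this coloring, both sides vanish unless all input flags are $0$. In that case both sides raise exactly the flags of the wires $\{a,m\}$. Position $m$ sees flags $0$ on the left and flags $1$ on the right, and we obtain~\eqref{eq:twist}.
\end{proof}

\begin{Definition}
An \emph{affine reduction} of the $m$-simplex equation to the $n$-gon equation over $V$ consists of a vector space $W$ and an affine map
\[
\Phi\colon\operatorname{Hom}\bigl(V^{\otimes\lfloor(n-1)/2\rfloor},V^{\otimes\lfloor n/2\rfloor}\bigr)\to\End(W^{\otimes m})
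\]
such that $\Phi(T)$ solves the constant $m$-simplex equation if and only if $T$ solves the $n$-gon equation.
\end{Definition}

The ``only if'' part excludes constructions that make no use of the polygon equation. Affine dependence is the natural class to consider here, since the operators of~\cite{KS,DM,MM} are linear in $T$ for fixed $S$.

\begin{Theorem}\label{thm:range}
Let $n\ge5$.
\begin{enumerate}
\item If $m\ge\lfloor(n-1)/2\rfloor$, an affine reduction exists over every $V$. The space $W$ can be taken finite-dimensional when $V$ is.
\item If $m<\lfloor(n-1)/2\rfloor$ and $\dim V\ge\binom n2$, no affine reduction exists, whatever the space~$W$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) For $m=\lfloor(n-1)/2\rfloor$, combine Theorem~\ref{thm:fold} with Lemma~\ref{lem:color}. For odd $n$, take $\Lambda$ to be a point, $Y=T$ and $Z=\id$. For even $n$, let $\Lambda$ be the set of $(m+1)$-tuples of coordinate functionals, and take $Y^\lambda=Z^\lambda=X^m(\lambda_m)$.

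To increase $m$, use the standard lift $R\mapsto R\otimes\id_W$. Let $D(R)$ be the difference of the two sides of the $m$-simplex equation. In the $(m+1)$-simplex equation for $R\otimes\id_W$, position $m+1$ acts only on wires on which the other positions act trivially. The difference of the two sides is therefore $D(R)\otimes R\otimes\id_W$. It vanishes if and only if $D(R)=0$, because $D(0)=0$.

(2) Let $\Gamma$ be the left-hand side of~\eqref{eq:gon}. Its vertex set is $E$, and it has at most $\binom n2$ edges. Its internal edges have the pairwise distinct types $(a,b-1)$, for $a<b$ in $E$, and none is descending. For $K\subset E$, let $T^K=\sum_{a\in K}e_a$ be the test map of the subnetwork on $K$.

The right-hand side of~\eqref{eq:gon} has an edge of type $(2,1)$, so it vanishes on every $T^K$ by Lemma~\ref{lem:test}. By the same lemma, the left-hand side vanishes for $K\ne E$ and does not vanish for $K=E$. So $T^K$ is a solution if and only if $K\ne E$.

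Suppose that $\Phi$ is an affine reduction. Then $D\bigl(\Phi(\sum_{a\in E}t_ae_a)\bigr)$ is a polynomial in the $t_a$ of degree at most $m+1$, with operator coefficients. Since $m+1<\lfloor(n-1)/2\rfloor+1=|E|$, each monomial omits some variable. Hence
\[
\sum_{K\subset E}(-1)^{|K|}D\bigl(\Phi(T^K)\bigr)=0.
\]
All terms with $K\ne E$ vanish, so $\Phi(T^E)$ solves the $m$-simplex equation. But $T^E$ does not solve the $n$-gon equation, a contradiction.
\end{proof}

Since $n-3\ge\lfloor(n-1)/2\rfloor$ for $n\ge5$, this also covers the case $n=5$ left out of Theorem~\ref{thm:vac}.

\begin{Remark}
The constant solutions in Theorems~\ref{thm:vac} and~\ref{thm:range} are not invertible. We do not know the optimal range if $\Phi(T)$ is required to be invertible.
\end{Remark}

\section{Partial traces of mixed pairs}\label{sec:trace}

From now on, $V$ is finite-dimensional. Given $T$ and $S$, let $R\in\End(V^{\otimes(n-1)})$ be the operator $R^{(n-1)}$ of~\cite{MM}. It is $T\otimes S$, with leg $p$ of both maps placed in slot $p$. For a set $Q$ of slots, $\tr_QR$ denotes the partial trace over $Q$. For $J\subset[n]$ and $a\notin J$, put
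\[
R^{J,a}=\tr_{\{p\,:\,\delta_a(p)\in J\}}R.
\]

\begin{Theorem}\label{thm:trace}
Let $n\ge5$ and $m\ge2$.
\begin{enumerate}
\item Let $|J|=n-1-m$. The operators $R^{J,a}$, for $a\notin J$ in increasing order, solve the non-constant $m$-simplex equation for every finite-dimensional mixed pair if and only if all elements of $J$ have the same parity.
\item Let $|Q|=n-1-m$. The operator $\tr_QR$ solves the $m$-simplex equation for every finite-dimensional mixed pair if and only if $Q$ is $\varnothing$, $\{0\}$ or $\{n-2\}$, or $n$ is odd and $Q=\{0,n-2\}$.
\end{enumerate}
\end{Theorem}

The first three cases of~(2) are the results of~\cite{MM}, and the last gives the $(n-3)$-simplex equation. By~(1), every mixed pair gives non-constant solutions over $V$ for all $m\ge2$ with $\lfloor n/2\rfloor-1\le m\le n-1$.

\begin{proof}
\emph{Sufficiency.} We start from the three-color decomposition of~\cite{DM}. In the $(n-1)$-simplex equation for $R$, name the indices on the input, inner and output segments of a wire $\{a<b\}$ as follows:
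\[
\begin{array}{c|c|c}
(a,b)&\text{left}&\text{right}\\\hline
(\text{even},\text{even})&u_{ba},\ x_{ab},\ u_{ab}&u_{ba},\ y_{ab},\ u_{ab}\\
(\text{odd},\text{odd})&u_{ba},\ y_{ab},\ u_{ab}&u_{ba},\ x_{ab},\ u_{ab}\\
(\text{even},\text{odd})&y_{ab},\ u_{ab},\ x_{ab}&y_{ab},\ u_{ab},\ x_{ab}\\
(\text{odd},\text{even})&x_{ab},\ u_{ab},\ y_{ab}&x_{ab},\ u_{ab},\ y_{ab}
\end{array}
\]
The equation then becomes
\[
T_E(x)S_O(y)S_E(u)T_O(u)\doteq T_O(x)S_E(y)T_E(\ut)S_O(\ut).
\]
Both this equation and~\eqref{eq:three} are unchanged under the exchange $(E,T,x)\leftrightarrow(O,S,y)$. So we may assume that $J\subset E$. Put $C=E\setminus J$, and identify
\[
x_{aj}=u_{aj},\qquad y_{ja}=u_{ja}\qquad(j\in J,\ a\ne j).
\]
For $a\in C$ this leaves two variables attached to $\{a,j\}$, and for $a\in O\cup J$ it leaves one. We have $S_J(y)=S_J(u)$ and $T_J(\ut)=T_J(x)$.

At a position $a\notin J$, these identifications join the legs of $T$ and $S$ labeled $\{a,j\}$, on both sides. The equation for the operators $R^{J,a}$ is therefore the equality of the first and last members of the chain
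\begin{align*}
T_C(x)\,S_O(y)\,S_C(u)\,T_O(u)
&\doteq T_C(x)\,S_E(y)\,S_C(u)\,T_O(u)&&\text{(dual $n$-gon)}\\
&=T_C(x)\,S_C(y)\,S_E(u)\,T_O(u)\\
&\doteq T_C(x)\,S_C(y)\,T_E(\ut)\,S_O(\ut)&&\text{(mixed relation)}\\
&=T_E(x)\,S_C(y)\,T_C(\ut)\,S_O(\ut)\\
&\doteq T_O(x)\,S_C(y)\,T_C(\ut)\,S_O(\ut)&&\text{($n$-gon)}.
\end{align*}
In each line every variable occurs at most twice, so each step replaces a subnetwork by an equal one. This proves sufficiency in~(1). For~(2), take $J=\varnothing$, $\{0\}$, $\{n-1\}$ or $\{0,n-1\}$. In these cases $R^{J,a}$ does not depend on $a$.

\emph{Necessity.} Suppose that $J$ or $Q$ is not as stated. Let $\Gamma$ be the left-hand side of the simplex equation in question, and let $T,S$ be its test maps. The traces give edges of type $(p,p)$. The wires give edges of type $(a,b-1)$ with $a<b$ outside $J$ in case~(1), and of type $(p,q)$ with $p\le q$ outside $Q$ in case~(2). So $\Gamma$ has no descending edge.

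At least one slot is traced at each position, so $\Gamma$ is connected, and its value is nonzero by Lemma~\ref{lem:test}. On the right-hand side, the wire from the first position to the last is descending, since $m\ge2$. The right-hand side therefore vanishes, and the simplex equation fails.

It remains to show that $(T,S)$ is a mixed pair. We show that all six sides in~\eqref{eq:three} vanish. The three right-hand sides have descending edges, of types $(2,1)$, $(1,0)$ and $(2,0)$ respectively. The three left-hand sides contain edges of the following types, all with $p<q$:
\begin{enumerate}
\item[(i)] $(a,b-1)$ for all $a<b$ in $E$;
\item[(ii)] $(a,b-1)$ for all $a<b$ in $O$;
\item[(iii)] $(a,a+2)$ for all $0\le a\le n-4$.
\end{enumerate}
By Lemma~\ref{lem:test}, it suffices to see that $\Gamma$ lacks a type from each list.

In case~(1), if $\Gamma$ has all the types in~(i), then $J\cap E=\varnothing$. If it has all those in~(ii), then $J\cap O=\varnothing$. If it has all those in~(iii), then $a,a+3\notin J$ for $0\le a\le n-4$, and again $J\cap O=\varnothing$. Each conclusion contradicts the assumption on $J$.

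In case~(2), list~(i) involves all legs from $0$ to $2\lfloor(n-1)/2\rfloor-1$, which would force $Q\subset\{n-2\}$. List~(ii) involves all legs from $1$ to $2\lfloor n/2\rfloor-2$, which would force $Q\subset\{0\}$ for even $n$ and $Q\subset\{0,n-2\}$ for odd $n$. List~(iii) involves every leg, which would force $Q=\varnothing$. Each conclusion contradicts the assumption on~$Q$.
\end{proof}

\begin{Example}
Let $n=5$. Then $S\circ T=\tr_{\{0,2\}}R$, so by Theorem~\ref{thm:trace}(2) the composite $S\circ T$ fails the Yang--Baxter equation for some mixed pair.

For a finite-dimensional Hopf algebra with antipode $s$, the mixed pair in~\cite[Example~6.11]{MM} gives
\[
R(x\otimes y\otimes z\otimes w)=y_{(1)}\otimes x_{(1)}\otimes y_{(2)}w\otimes zs^{-1}(x_{(2)}).
\]
Feeding the first and last outputs back into $x$ and $w$ yields
\[
\tr_{\{0,3\}}R\,(y\otimes z)=y_{(1)}\otimes y_{(3)}zs^{-1}(y_{(2)})=(S\circ T)(y\otimes z).
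\]
Thus the two traces agree for Hopf algebras, and it is $\tr_{\{0,3\}}R$ that extends to all mixed pairs and all odd $n$.
\end{Example}

\section{An extension of Kashaev's formula}\label{sec:box}

Let $m=n-3\ge2$. In this section, slots are numbered $1,\dots,m$ and positions $1,\dots,m+1$. By a \emph{tensor} we mean a function of $n-1$ basis indices of $V$, as in Section~\ref{sec:coef}.

For $\epsilon=(\epsilon_1,\dots,\epsilon_{m+1})\in\{\pm1\}^{m+1}$, let $d_a\epsilon$ be $\epsilon$ with its entry $a$ deleted. Extend this notation to all $a\in[n]$ by setting $d_0=d_1$, $d_{m+2}=d_{m+1}$, $\epsilon_0=\epsilon_1$ and $\epsilon_{m+2}=\epsilon_{m+1}$. Put
\[
A(\epsilon)=\{a\in[n]:\epsilon_a=(-1)^a\}.
\]
This set contains exactly one of $0,1$ and exactly one of $m+1,m+2$.

\begin{Definition}
A \emph{signed $n$-gon system} is a family of tensors $T^\eta$, $\eta\in\{\pm1\}^m$, such that, for a symmetric array $x$ and every $\epsilon\in\{\pm1\}^{m+1}$,
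\begin{equation}\label{eq:signed}
\prod_{a\in A(\epsilon)}T^{d_a\epsilon}(x_{a\bullet})\doteq\prod_{a\notin A(\epsilon)}T^{d_a\epsilon}(x_{a\bullet}).
\end{equation}
\end{Definition}

The two constant choices of $\epsilon$ give the $n$-gon equation for $T^{+\cdots+}$ and its dual for $T^{-\cdots-}$.

Let $W$ be a tensor product of copies of $V$ indexed by $\{\pm1\}^{m-1}$. Define $\mathcal R\in\End(W^{\otimes m})$ from one copy of each $T^\eta$, as follows.
\begin{itemize}
\item Contract the legs $0$ of $T^\eta$ and $T^{\eta'}$ when $\eta$ and $\eta'$ differ only in the first entry.
\item Contract their legs $m+1$ when they differ only in the last entry.
\item For $1\le p\le m$, place leg $p$ of $T^\eta$ in the factor $d_p\eta$ of slot $p$. It is an output if $\eta_p=(-1)^p$ and an input otherwise.
\end{itemize}

\begin{Theorem}\label{thm:box}
For every signed $n$-gon system, $\mathcal R$ solves the $(n-3)$-simplex equation.
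\end{Theorem}

\begin{proof}
Take a symmetric array $x^\epsilon$ for each $\epsilon\in\{\pm1\}^{m+1}$, subject to the following identifications. The variables $x^\epsilon_{0b}$ do not depend on $\epsilon_1$, and the variables $x^\epsilon_{a,m+2}$ do not depend on $\epsilon_{m+1}$. In addition, $x^\epsilon_{01}$ does not depend on $\epsilon_2$, and $x^\epsilon_{m+1,m+2}$ does not depend on $\epsilon_m$. Put $t^\epsilon_a=T^{d_a\epsilon}(x^\epsilon_{a\bullet})$. Let $L^\epsilon$ be the product of the $t_a^\epsilon$ over $1\le a\le m+1$ with $a\in A(\epsilon)$, and let $M^\epsilon$ be the product over those with $a\notin A(\epsilon)$.

We claim that the simplex equation for $\mathcal R$ is
\begin{equation}\label{eq:LM}
\prod_\epsilon L^\epsilon\doteq\prod_\epsilon M^\epsilon.
\end{equation}
Match the copy of $T^\eta$ at position $a$ with $t_a^\epsilon$, where $d_a\epsilon=\eta$ and where $a\in A(\epsilon)$ on the left, $a\notin A(\epsilon)$ on the right. The identifications above reproduce the contractions of legs $0$ and $m+1$ inside each copy of $\mathcal R$.

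For $1\le a<b\le m+1$, the variable $x^\epsilon_{ab}$ lies on the wire $\{a,b\}$, in the factor obtained by deleting the entries $a$ and $b$ of $\epsilon$. It is an output of $t^\epsilon_b$ exactly when $a\in A(\epsilon)$, and an output of $t^\epsilon_a$ exactly when $b\notin A(\epsilon)$. So it lies on the left inner segment if $a,b\in A(\epsilon)$, and on the right inner segment if $a,b\notin A(\epsilon)$. If only $b$ lies in $A(\epsilon)$, it is an input of both sides. If only $a$ does, it is an output of both sides. This proves the claim.

Now fix $\epsilon_2,\dots,\epsilon_m$, and index the four remaining choices by $\alpha\beta$. Here $\alpha=1$ if $1\in A(\epsilon)$ and $\beta=1$ if $m+1\in A(\epsilon)$, and they are $0$ otherwise. The factor $F^\beta=t_0^{\alpha\beta}$ does not depend on $\alpha$, and $G^\alpha=t_{m+2}^{\alpha\beta}$ does not depend on $\beta$. The four relations~\eqref{eq:signed} read
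\begin{align*}
L^{11}&\doteq M^{11}F^1G^1,& L^{01}F^1&\doteq M^{01}G^0,\\
L^{10}G^1&\doteq M^{10}F^0,& L^{00}F^0G^0&\doteq M^{00}.
\end{align*}
Applying them in turn gives
\begin{align*}
L^{11}L^{01}L^{10}L^{00}&\doteq M^{11}F^1G^1L^{01}L^{10}L^{00}\doteq M^{11}M^{01}G^0G^1L^{10}L^{00}\\
&\doteq M^{11}M^{01}M^{10}F^0G^0L^{00}\doteq M^{11}M^{01}M^{10}M^{00}.
\end{align*}
Every variable occurs at most twice in each of these products. The only variables shared between different choices of $\epsilon_2,\dots,\epsilon_m$ are the $x_{01}^\epsilon$ and the $x^\epsilon_{m+1,m+2}$. They occur once in each product, so they are not summed there. Multiplying the identities for all choices and summing over these variables gives~\eqref{eq:LM}.
\end{proof}

\begin{Example}
Let $n=5$, and read $T^\eta$ as an operator $K^\eta$ on $V\otimes V$. Its first factor runs from leg $1$ to leg $0$ if $\eta_1=+$, and the other way if $\eta_1=-$. Its second factor runs from leg $3$ to leg $2$ if $\eta_2=+$, and the other way if $\eta_2=-$. The relations~\eqref{eq:signed} and the operator $\mathcal R$ become
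\begin{gather*}
K^{+c}_{12}K^{ac}_{13}K^{a+}_{23}=K^{a+}_{23}K^{+c}_{12},\qquad
K^{-c}_{12}K^{a-}_{23}=K^{a-}_{23}K^{ac}_{13}K^{-c}_{12}\qquad(a,c=\pm),\\
\mathcal R=K^{-+}_{14}K^{++}_{13}K^{--}_{24}K^{+-}_{23}.
\end{gather*}
These are Kashaev's eight pentagon relations and his $R$-matrix~\cite[Section~3]{K95}. Taking $K^{+\pm}=T$ and $K^{-\pm}=S$ gives the form $S_{14}T_{13}S_{24}T_{23}$ quoted in~\cite[Remark~6.12]{MM}.
\end{Example}

Signed systems arise for every $n$ from state sums. Given tensors $T$ and $S$, put $(U_a,\bar U_a)=(T,S)$ for even $a$ and $(U_a,\bar U_a)=(S,T)$ for odd $a$. Call $(T,S)$ a \emph{Pachner pair of order $n$} if
\begin{equation}\label{eq:pachner}
\prod_{a\in A}U_a(x_{a\bullet})\doteq\prod_{a\notin A}\bar U_a(x_{a\bullet})\qquad\text{for all }A\subset[n]\text{ with }2\le|A|\le n-2.
\end{equation}
These are the ordered Pachner moves that preserve the number of vertices. The cases $A=E$ and $A=O$ are the $n$-gon equation and its dual.

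\begin{Corollary}\label{cor:pachner}
A Pachner pair of order $n$ gives a solution of the $m$-simplex equation for every $2\le m\le n-3$. This solution is a contraction of $2^{n-3}$ copies of $T$ and $S$.
\end{Corollary}

\begin{proof}
For $m=n-3$, put $T^\eta=T$ if $\eta_1\cdots\eta_m=1$ and $T^\eta=S$ otherwise. Then~\eqref{eq:signed} is~\eqref{eq:pachner} for $A(\epsilon)$ if $\epsilon_1\cdots\epsilon_{m+1}=1$, and for the complement of $A(\epsilon)$ otherwise. So Theorem~\ref{thm:box} applies.

For smaller $m$, it suffices to pass from order $n$ to order $n-1$. Define tensors over $V\otimes V$ by
\[
T'(y,z)=\sum_xS(x,y)T(x,z),\qquad S'(y,z)=\sum_xT(x,y)S(x,z),
\]
where $x$ is the index on leg $0$. Let $a\in\{1,\dots,n-1\}$ play the role of $a-1$, and write $\{1,\dots,n-1\}=A\sqcup B$ with $|A|,|B|\ge2$. Applying~\eqref{eq:pachner} first for $A$ and then for $B$, we get
\begin{align*}
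\prod_{a\in A}U_a(x_{0a},y_{a\bullet})\bar U_a(x_{0a},z_{a\bullet})
&\doteq\prod_{b\in B}\bar U_b(x_{0b},y_{b\bullet})\cdot\bar U_0(x_{0\bullet})\prod_{a\in A}\bar U_a(x_{0a},z_{a\bullet})\\
&\doteq\prod_{b\in B}\bar U_b(x_{0b},y_{b\bullet})U_b(x_{0b},z_{b\bullet}).
\end{align*}
This is~\eqref{eq:pachner} for $(T',S')$.
\end{proof}

\begin{Example}
Let $G$ be a finite group and $\omega$ an $(n-2)$-cocycle of $G$ with values in $\Bbbk^\times$. Following Dijkgraaf and Witten~\cite{DW}, let $V$ be spanned by the flat $G$-colorings of the edges of $\Delta^{n-3}$. Put $T(x_0,\dots,x_{n-2})=\omega(c)$ if the $x_p$ are the faces $\partial_pc$ of a flat coloring $c$ of $\Delta^{n-2}$, and put it equal to $0$ otherwise. Define $S$ in the same way from $\omega^{-1}$.

For $2\le|A|\le n-2$, the balls $\bigcup_{a\in A}\partial_a\Delta^{n-1}$ and $\bigcup_{a\notin A}\partial_a\Delta^{n-1}$ and their common boundary are simply connected and contain every vertex. A flat coloring of any of them therefore extends uniquely to $\Delta^{n-1}$, and~\eqref{eq:pachner} reduces to the cocycle identity. So Corollary~\ref{cor:pachner} applies for every $n\ge5$.
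\end{Example}

\begin{Remark}
For $n=5$, Kashaev~\cite{K95} derives all eight relations from a single solution $T$, assuming that $T$ and a partial transpose of $T$ are invertible. We do not know an analogous condition on $T$ alone that produces a signed system for $n\ge6$.
\end{Remark}

\end{document}
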